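# Stable Vortex Solitons in Saturable Media and the Critical Spin

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bright vortex rings in a self-focusing medium usually break up through an azimuthal instability. We prove that at high power in a saturable medium the instability of a single-charged ring disappears once slightly more than a tenth of the power is carried by a mutually incoherent vortex of opposite charge. The necklace-ring solitons formed in this way are linearly stable if their spin satisfies $|S|<S_c$, and unstable if $|S|>S_c$. The critical spin is given explicitly by Bessel functions, obeys $0.79<S_c<0.80$, and is the same for a wide class of saturation laws. The zero-spin soliton is also nonlinearly stable against odd perturbations.

## 1. Introduction

A beam with a phase dislocation can trap itself in a focusing medium as a bright ring, but the ring tends to split into filaments. Firth and Skryabin (1997) found numerically that saturation of the nonlinearity weakens this instability without removing it. Campbell et al. (2026) reached the same conclusion for the ponderomotive nonlinearity. Mizumachi (2007) proved instability for power laws and large charges. The standard remedies change the medium, by adding a defocusing term (Pego and Warchall, 2002), nonlocality or a trap; see Malomed (2019). A weak vortex can also be guided stably by a strong fundamental soliton (Yang and Pelinovsky, 2003).

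Another possibility is to build the ring from mutually incoherent components, as in the *necklace-ring vector solitons* of Desyatnikov and Kivshar (2001). Bigelow, Park and Boyd (2002) showed that counter-rotating components suppress the dominant perturbations. Nevertheless, the review by Desyatnikov, Torner and Kivshar (2005) lists no linearly stable necklace-ring soliton, and singles out the stabilization of vortex solitons as a central problem.

The closest later work is numerical. Desyatnikov, Pelinovsky and Kivshar (2005) reduced the problem to two components, with the spin as a parameter, and reported stabilization at smaller spin. Desyatnikov, Pelinovsky and Yang (2008) block-diagonalized the stability problem and computed its eigenvalues. The stabilizing effect and the numerical evidence for it are due to these authors. We know of no earlier proof of stability, and of no analytical threshold.

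In this paper we obtain both. We show that a strongly saturated vortex behaves as a mode of a disk with a movable wall, whose perturbations obey an explicit dispersion relation. An index count then carries the conclusions over to the actual soliton, and controls its whole spectrum.

## 2. Necklace-ring solitons

In this section we introduce the model and the stability problem, and state the result.

### 2.1 Model

Mutually incoherent paraxial beams obey

$$i\partial_zE_n+\Delta_\perp E_n+F(I)E_n=0,\qquad I=\sum_{n=1}^N|E_n|^2. \tag{1}$$

We assume that $F\in C^1[0,\infty)$, $F(0)=0$, $F'>0$, $F(\infty)=1$, and

$$\eta(I):=\frac{I(1-F)+I^2F'}{\Gamma(I)}\to0\quad(I\to\infty),\qquad \Gamma(I)=\int_0^I(1-F). \tag{2}$$

Thus the medium is local and *self-focusing at every intensity*. Examples are $F=I/(1+I)$, $F=1-e^{-I}$ and $F=1-(1+I)^{-2}$.

A single-charged necklace-ring soliton is $U(r)(\mathbf c_+e^{i\varphi}+\mathbf c_-e^{-i\varphi})e^{ikz}$, with orthogonal vectors $\mathbf c_\pm\in\mathbb C^N$ and $|\mathbf c_+|^2+|\mathbf c_-|^2=1$. Here $U>0$ is regular at the origin, decays at infinity, and solves

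$$U''+U'/r-U/r^2-kU+F(U^2)U=0 .$$

A unitary change of components gives

$$(E_1,E_2)=U(r)\big(\sqrt p\,e^{i\varphi},\ \sqrt q\,e^{-i\varphi}\big)e^{ikz},\qquad p+q=1. \tag{3}$$

The other components vanish. Their perturbations obey a linear Schrödinger equation with a real potential, so they do not grow. The *spin*, or angular momentum per unit power, is $S=p-q$. The scalar vortex has $S=1$, and $S=0$ includes the crossed dipoles $U(\cos\varphi,\sin\varphi)$. By reflection we may take $S\ge0$.

A profile exists for every $k\in(0,1)$, by the method of Berestycki, Gallouët and Kavian (1983). Put $G=I-\Gamma$, and minimize $\int(U'^2+U^2/r^2)r\,dr$ over $U\ne0$ with $\int[G(U^2)-kU^2]r\,dr\ge0$. By dilation we can fix $\int U^2r\,dr=1$. The functional $\int G(U^2)r\,dr$ is weakly continuous on radial $H^1$, so there is a minimizer $U\ge0$. The constraint is active, its multiplier is positive because $IF>G$, and a dilation removes the multiplier. Our results hold for *every* positive profile.

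### 2.2 Linear stability problem

Put $\varepsilon=1-k$. From now on $r$ is measured in units of $\varepsilon^{-1/2}$ and $z$ in units of $\varepsilon^{-1}$. Define

$$V=-1+\frac{1-F(U^2)}{\varepsilon},\qquad A=\frac{U^2F'(U^2)}{\varepsilon},\qquad L_n=-\partial_r^2-\frac1r\partial_r+\frac{n^2}{r^2}+V,$$

so that $L_1U=0$ and $V\ge-1$. We perturb the envelopes of the two components by

$$e^{\pm i\varphi}\big(u_\pm e^{is\varphi-i\lambda z}+v_\pm^*e^{-is\varphi+i\lambda^*z}\big).$$

For $\phi=(u_+,v_+,u_-,v_-)$, linearization gives

$$H_s\phi=\lambda\sigma\phi,\qquad H_s=\mathrm{diag}(L_{s+1},L_{s-1},L_{s-1},L_{s+1})-A\,\mathbf e\mathbf e^T, \tag{4}$$

where $\sigma=\mathrm{diag}(1,-1,1,-1)$ and $\mathbf e=(\sqrt p,\sqrt p,\sqrt q,\sqrt q)^T$. All norms use the measure $r\,dr$. We write $h_s[\phi]$ and $\sigma[\phi]$ for the quadratic forms of $H_s$ and $\sigma$.

By Weyl's theorem, any non-real spectrum consists of eigenvalues. The soliton is *linearly stable* if there are none. The index $-s$ has eigenvalues $-\lambda^*$, so it suffices to take $s\ge0$.

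### 2.3 The critical spin

Let $j_{n,i}$ be the positive zeros of $J_n$, and let $j=j_{1,1}$, so that $j^2=14.68197\ldots$. Define

$$B_n(X)=\frac{\sqrt X\,J_n'(\sqrt X)}{J_n(\sqrt X)},$$

$$D_s(\lambda)=2+B_{s+1}\big(j^2(1+\lambda)\big)+B_{|s-1|}\big(j^2(1-\lambda)\big),\qquad \mathcal D_s(\lambda)=pD_s(\lambda)+qD_s(-\lambda). \tag{5}$$

Let $\lambda_*=j_{3,1}^2/j^2-1\approx1.77$. We define $S_c$ as the supremum of the spins for which $\mathcal D_2$ is positive somewhere on $(0,\lambda_*)$.

**Theorem.** *The critical spin satisfies $0.79<S_c<0.80$. For each $F$ as above and each $\theta>0$ there is $k_*<1$ such that the following hold for every soliton (3) with $k_*<k<1$.*

1. *If $|S|\le S_c-\theta$, the soliton is linearly stable.*
2. *If $|S|\ge S_c+\theta$, it is linearly unstable. It has exactly one growing mode for each of $s=\pm2$, and no others. For fixed $S$, the growth rate in the original units is $(1-k)(\operatorname{Im}\lambda_S+o(1))$ as $k\to1$, where $\lambda_S$ is the only zero of $\mathcal D_2$ in the upper half-plane.*
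3. *If $S=0$ and $N=2$, the soliton is orbitally stable in $H^1$, up to constant unitary mixing of the components, among fields with $E(-\mathbf r)=-E(\mathbf r)$.*

## 3. The limit of strong saturation

Here we find the limits of the profile and of $H_s$ as $\varepsilon\to0$. The positive constants $c$ and $C$ do not depend on $\varepsilon$ or on the small parameter $\delta$ used below.

### 3.1 Soliton profile

Let $r_p$ be the first critical point of $U$. Put $f=U/\kappa$, with $\kappa$ chosen so that $f(r_p)=\max J_1$, and put $g=f/r$.

**Lemma 1.** *As $\varepsilon\to0$:*

(a) *$f\to J_1$ in $C^2$, and $V\to-1$, $A\to0$ uniformly, on compact subsets of $(0,j)$.*

(b) *$c\le f'\le 2f/r\le C$ on $(0,1]$.*

(c) *Let $\rho=j-\delta$, with $\delta$ small and $\varepsilon<\varepsilon_0(\delta)$. For all $r\ge\rho$ we have $0<f\le-4\delta f'$ and*

$$\int_r^\infty w^2\,t\,dt\le C\delta\,r\,w(r)^2\qquad\text{for } w=f \text{ and } w=f'. \tag{6}$$

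*Proof.* Put $\Lambda=\Gamma(U^2)/(\varepsilon\kappa^2)$ and $\mathcal E=f'^2+g^2+f^2-\Lambda$. The profile equation gives

$$(r^3g')'=r^3Vg,\qquad \mathcal E'=-2rg'^2 .$$

Since $\mathcal E(\infty)=0$, we obtain

$$0<\mathcal E\le2g(0)^2,\qquad g(0)^2=\int_0^\infty rg'^2\,dr. \tag{7}$$

Positivity of $\mathcal E$ implies

$$0\le V+1+A=\eta(U^2)\frac{\Lambda}{f^2}\le\eta(U^2)\Big(1+\frac1{r^2}+\frac{f'^2}{f^2}\Big). \tag{8}$$

(a) On $(0,r_p)$ the potential $V$ decreases from a positive value, and $g'(r_p)<0$. Hence $g$ increases to a maximum $M=g(r_1)$ and then decreases. Moreover $V(r_p)<0$, which forces $U(r_p)\to\infty$.

From $V\ge-1$ we get $g'\ge-Mr/4$ on $(0,r_p]$. Since $g(r_p)=-r_pg'(r_p)$, this yields

$$M(1-r_p^2/8)\le g(r_p)\le Mr_p^2/4. \tag{9}$$

In particular $r_p>1$.

Pass to a subsequence with $r_p\to r_*\le\infty$. By (2) and (8), $V+1+A\to0$ wherever $r$ and $f$ stay away from zero and $f'$ stays bounded. Continuous dependence on the data at $r_p$ then shows that $f$ converges in $C^2$ to a solution $Z$ of Bessel's equation of order one, on compact parts of the interval around $r_*$ where $Z>0$. If $r_*=\infty$, we shift the variable by $r_p$, and $Z$ is a cosine.

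In either case the integral in (7), taken near $r_p$, gives $g(0)\ge c\,g(r_p)$. As $g$ has a single maximum on $[0,r_p]$, it follows that $f\ge c\,r/r_p$ there. So $Z$ cannot reach zero at a positive radius to the left of its maximum, and this excludes the cosine. Thus $Z$ is positive, bounded and increasing on $(0,r_*)$, which means $Z=J_1$. The limit does not depend on the subsequence, and $r_p\to1.841\ldots$.

(b) By (7) and (a),

$$\liminf g(0)^2\ge\int_0^j r\big((J_1/r)'\big)^2dr=\tfrac14-\tfrac12J_0(j)^2>0.16 .$$

Also $\Lambda(r_p)<f(r_p)^2(1+r_p^{-2})<0.45$ for small $\varepsilon$, so $\Lambda(r_p)<3g(0)^2$.

For $r\le r_1$ we have $f'\ge g\ge g(0)$ and

$$f'^2\le2g(0)^2-g^2+\Lambda(r_p)\le4g^2 .$$

For $r_1\le r\le1$, the bound $g'\ge-Mr/4$ gives $5M/8\le f'\le g$. Finally, $M\le C$ by (9).

(c) By (a), $f(\rho)\le\delta$, $f'(\rho)<0$ and $f'(\rho)^2>0.15$. Let $\rho_2\le\infty$ be the next critical point of $f$. On $[\rho,\rho_2)$ the function

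$$\mathcal E+\Lambda=f'^2+g^2+f^2$$

decreases, so $|f'|\le C$ and $\int_\rho^{\rho_2}f'^2dr\le C\delta$. Therefore

$$\mathcal E(\rho)=\mathcal E(\rho_2)+2\int_\rho^{\rho_2}(f'-g)^2\frac{dr}r\le C\delta,$$

and $\Lambda(\rho)\ge0.1$.

The ratio $\Gamma(I)/I$ decreases, so $\Lambda/f^2\ge1/(10\delta^2)$ on $[\rho,\rho_2)$. Now $\mathcal E>0$ gives $f'^2/f^2\ge1/(16\delta^2)$. Hence $\rho_2=\infty$, and (6) follows for $w=f$.

The decreasing function $\mathcal E+\Lambda$ lies between $f'^2$ and $2f'^2$. Consequently

$$\int_r^\infty f'^2t\,dt\le\sqrt2\,|f'(r)|\int_r^\infty|f'|\,t\,dt\le C\delta\,rf'(r)^2.\qquad\square$$

### 3.2 A disk with a movable wall

Let $(n_i)=(s+1,|s-1|,|s-1|,s+1)$. The limit problem is defined by the form

$$h_s^0[\phi]=\sum_{i=1}^4\int_0^j\Big[|\phi_i'|^2+\Big(\frac{n_i^2}{r^2}-1\Big)|\phi_i|^2\Big]r\,dr+2|\alpha|^2,\qquad \phi(j)=\alpha\,\mathbf e. \tag{10}$$

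The free number $\alpha$ measures the displacement of the wall. The associated operator $H_s^0$ has a compact resolvent, which we extend by zero to $r>j$.

**Lemma 2.** *For $0\le s\le3$ and large $K$, we have $(H_s+K)^{-1}\to(H_s^0+K)^{-1}$ in operator norm as $\varepsilon\to0$.*

*Proof.* Make the orthogonal change of variables

$$u=\sqrt p\,u_++\sqrt q\,v_-,\qquad u^\perp=\sqrt q\,u_+-\sqrt p\,v_-,$$

$$v=\sqrt p\,v_++\sqrt q\,u_-,\qquad v^\perp=\sqrt q\,v_+-\sqrt p\,u_-,$$

and put $a=(u+v)/\sqrt2$, $b=(u-v)/\sqrt2$ and $\chi=(b,u^\perp,v^\perp)$. Then

$$h_s=(L_1-2A)[a]+L_1[b]+\int\frac{s^2(|a|^2+|b|^2)+4s\operatorname{Re}ab^*}{r^2}\,r\,dr+L_{s+1}[u^\perp]+L_{s-1}[v^\perp].$$

The boundary condition in (10) becomes $\chi(j)=0$, and the boundary term becomes $|a(j)|^2$.

The profile equation and its derivative give

$$L_1f=0,\qquad (L_1-2A+r^{-2})f'=2f/r^3,\qquad (L_1+r^{-2})g=2f'/r^2 .$$

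We combine these with the following identity. It holds for $\mathcal L=-\partial_r^2-r^{-1}\partial_r+\mathcal V$ on any interval where $w\neq0$:

$$\int(|\psi'|^2+\mathcal V|\psi|^2)r\,dr=\int\Big(w^2\Big|\Big(\frac\psi w\Big)'\Big|^2+\frac{\mathcal Lw}{w}|\psi|^2\Big)r\,dr+\Big[r\frac{w'}{w}|\psi|^2\Big]. \tag{11}$$

By density, it is enough to derive the estimates for $\phi\in C_c^\infty(0,\infty)$.

*The wall, $r\ge\rho$.* Use $w=f'$ for $a$ and $w=f$ for $\chi$. Put

$$Y=\int_\rho^\infty\big(f'^2|(a/f')'|^2+f^2|(\chi/f)'|^2\big)r\,dr .$$

The contribution of this region to $h_s$ is

$$h^{\rm out}=Y-\Big(r\frac{f''}{f'}|a|^2+r\frac{f'}{f}|\chi|^2\Big)_{r=\rho}+O(\|\phi\|_{\rm out}^2). \tag{12}$$

An integration by parts, (6) and the Cauchy–Schwarz inequality give

$$\|\phi\|^2_{\rm out}\le C\delta|\phi(\rho)|^2+C\delta^2Y. \tag{13}$$

Since $jJ_1''(j)=-J_1'(j)$, Lemma 1 now yields

$$h^{\rm out}\ge\tfrac12Y+(1-C\delta)|a(\rho)|^2+\frac c\delta|\chi(\rho)|^2. \tag{14}$$

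*The core, $r\le1$.* Write $a=\xi f'$ and $b=-\zeta g$. For $s=1$, the $(a,b)$ part of the form equals

$$\int_0^1\Big(f'^2|\xi'|^2+g^2|\zeta'|^2+\frac{2ff'}{r^3}|\xi-\zeta|^2\Big)r\,dr$$

plus boundary terms at $r=1$ with convergent coefficients. This decomposition is familiar from the Ginzburg–Landau vortex (Mironescu, 1995). For $s=2,3$ one adds non-negative centrifugal terms in $u$ and $v$.

For $s=0$, the $a$ part equals

$$\int_0^1\Big[f'^2|\xi'|^2+\Big(\frac{2f}{rf'}-1\Big)\frac{|a|^2}{r^2}\Big]r\,dr$$

plus a boundary term, and the integrand is non-negative by Lemma 1(b). In all remaining components we use only $V\ge-1$.

*Compactness and lower bound.* On $[1,\rho]$ the coefficients converge uniformly, and the gradient term there absorbs the boundary terms at $r=1$. Together with (14), this bounds $h_s$ from below uniformly in $\varepsilon$.

Let $h_s[\phi_\varepsilon]+K\|\phi_\varepsilon\|^2$ be bounded along a sequence $\varepsilon\to0$. By Lemma 1(b) and the core formulas, $\phi_\varepsilon$ is a bounded multiplier times a sequence bounded in $H^1$ of the unit disk. It is also bounded in $H^1(1,\rho)$, with a bound independent of $\delta$. By (13) and (14), $\|\phi_\varepsilon\|_{\rm out}^2+|\chi_\varepsilon(\rho)|^2\le C\delta$.

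Hence a subsequence converges in $L^2$ to a function $\phi$ that vanishes for $r>j$ and has $\chi(j)=0$. The core integrands are non-negative, their coefficients converge on compact subsets of $(0,1]$, and the same formulas represent $h_s^0$ when $f=J_1$. Weak lower semicontinuity and (14), followed by $\delta\to0$, give

$$\liminf h_s[\phi_\varepsilon]\ge h_s^0[\phi].$$

*Upper bound.* Consider smooth $\phi$ that vanish near $r=0$ and satisfy $\chi=0$ and $a=\xi_0J_1'$ near $r=j$, with $\xi_0$ constant. They are dense in the domain of (10). Using a fixed cutoff, replace $\xi_0J_1'$ by $\xi_0f'$ near and beyond the wall. Then $Y=0$, and (12), (13) and Lemma 1(a) give $\phi_\varepsilon\to\phi$ and $h_s[\phi_\varepsilon]\to h_s^0[\phi]$.

Finally, $(H_s+K)^{-1}w$ minimizes $h_s[\phi]+K\|\phi\|^2-2\operatorname{Re}\langle w,\phi\rangle$. Compactness and the two bounds show that these minimizers converge strongly whenever the data $w$ converge weakly. Since the limit resolvent is compact, this implies norm convergence. $\square$

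In the rotated variables $h_s$ does not depend on $S$, and $\sigma$ depends on it continuously. Everything below therefore applies along sequences with $\varepsilon\to0$ and $S$ convergent. This gives the uniformity in $S$ stated in the Theorem.

## 4. Azimuthal modes

In this section we count the growing modes for each $s$, using the Krein signature (see Kapitula, Kevrekidis and Sandstede, 2004; Kollár and Miller, 2014).

### 4.1 Counting rules

For real $\lambda_0$, let $\nu(\lambda_0)$ be the largest dimension of a subspace on which $h_s-\lambda_0\sigma\le0$.

**Lemma 3.** *Suppose that $h_s-\lambda_0\sigma\le0$ on the span of $l$ independent eigenvectors of (4) with real eigenvalues. Then at most $\nu(\lambda_0)-l$ eigenvalues, counted with multiplicity, lie in the upper half-plane. The same holds for the limit problem.*

*Proof.* The operator $\sigma H_s$ is symmetric with respect to the form $h_s-\lambda_0\sigma$. So root vectors belonging to $\lambda$ and $\lambda'$ are orthogonal for this form unless $\lambda'=\lambda^*$. Adding all root vectors from the upper half-plane to the given span therefore keeps the form non-positive. $\square$

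An eigenvector with real eigenvalue $\lambda$ satisfies

$$(h_s-\lambda_0\sigma)[\phi]=(\lambda-\lambda_0)\,\sigma[\phi].$$

By Lemma 2, the lowest eigenvalues of the self-adjoint operator $H_s-\lambda\sigma$ converge to those of $H_s^0-\lambda\sigma$, while its essential spectrum starts at $k/\varepsilon-|\lambda|$. So $\nu$ can be computed in the limit problem whenever the limit form is non-degenerate.

For $\alpha=0$, the form $h_s^0-\lambda\sigma$ is a sum of Dirichlet forms. Its eigenvalues are $\mu_{n,i}-(1\pm\lambda)$, where $\mu_{n,i}=j_{n,i}^2/j^2$, with the upper sign for $u_\pm$ and the lower sign for $v_\pm$. We need the values

$$\mu_{0,1}\approx0.39,\quad\mu_{1,1}=1,\quad\mu_{2,1}\approx1.80,\quad\mu_{0,2}\approx2.08,\quad\mu_{3,1}\approx2.77,\quad\mu_{1,2}\approx3.35 .$$

If the Dirichlet part is non-degenerate, its orthogonal complement with respect to the form is spanned by the Bessel solution with $\alpha=1$. On this solution the form equals $\mathcal D_s(\lambda)$, and $\sigma[\phi]=-\mathcal D_s'(\lambda)$. Thus *$\nu(\lambda)$ is the number of negative Dirichlet eigenvalues if $\mathcal D_s(\lambda)>0$, and one more if $\mathcal D_s(\lambda)<0$.*

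We use the standard relations

$$B_n(j^2\mu)=n-\sum_i\frac{2\mu}{\mu_{n,i}-\mu},\qquad 2XB_n'=n^2-X-B_n^2,\qquad B_n=n-\frac{X}{B_{n+1}+n+1}. \tag{15}$$

They give $B_0(j^2)=0$, $B_2(j^2)=-2$, $B_3(j^2)=j^2/4-3$, and

$$B_1\big(j^2(1+\lambda)\big)=2/\lambda+1+O(\lambda).$$

### 4.2 Modes with $s\ne2$

*Indices $s\ge3$.* For $s=3$ and $\lambda=0$, the Dirichlet part is positive. Also $\mathcal D_3(0)=B_4(j^2)>0$, because $j<4$ and $J_4$ increases on $(0,4)$. So $h_3>0$ for small $\varepsilon$. Since $h_s\ge h_3$ for $s\ge3$, none of these indices has a growing mode.

*Index $s=0$.* Here $\mathcal D_0(\lambda)\to4$ as $\lambda\to0$. For small $\lambda_0\ne0$ there are two negative Dirichlet eigenvalues, so $\nu(\lambda_0)=2$. The phase modes

$$(f,-f,0,0),\qquad(0,0,f,-f) \tag{16}$$

have $\lambda=0$, and $\sigma$ vanishes on their span. Lemma 3 excludes growing modes.

*Index $s=1$.* At $X=j^2$, (15) gives $B_0'=B_2'=-1/2$, $B_0''=0$ and $B_2''=-1/j^2$. Hence

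$$\mathcal D_1(\lambda)=-\tfrac12j^2\lambda^2+O(\lambda^3).$$

For small $\lambda_0>0$ there are two negative Dirichlet eigenvalues at $\pm\lambda_0$, so $\nu(\pm\lambda_0)=3$. At $\lambda=\pm0.7$, one Dirichlet eigenvalue is negative and the rest are positive.

For small $\varepsilon$, the third eigenvalue of $H_1-\lambda\sigma$ is therefore negative at $\lambda=\pm\lambda_0$ and positive at $\lambda=\pm0.7$. Analytic eigenvalue branches of this operator, with normalized eigenvectors, have slope $-\sigma[\phi]$. So (4) has an eigenvalue in $(\lambda_0,0.7)$ with $\sigma[\phi]\le0$, and another in $(-0.7,-\lambda_0)$ with $\sigma[\phi]\ge0$.

The translation mode is a third real eigenvector. It has $\lambda=0$, $u=f'-g$, $v=f'+g$ and $u^\perp=v^\perp=0$, and

$$\sigma[\phi]=-4S\int_0^\infty ff'\,dr=0 .$$

These three eigenvectors are mutually orthogonal and non-positive for $h_1-\lambda_0\sigma$. Lemma 3 again excludes growing modes.

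### 4.3 Stabilization of the quadrupole mode

For $s=2$, mixing of the components gives the exact eigenvector

$$\phi_0=(0,\sqrt q\,f,-\sqrt p\,f,0),\qquad\lambda=0,\qquad\sigma[\phi_0]=S\|f\|^2. \tag{17}$$

For $0<\lambda<\lambda_*$ exactly one Dirichlet eigenvalue is negative. If $\mathcal D_2(\lambda_0)>0$ somewhere in this interval, then $\nu(\lambda_0)=1$ for small $\varepsilon$. Since $(h_2-\lambda_0\sigma)[\phi_0]\le0$, there is then no growing mode.

It remains to find the spins for which such a $\lambda_0$ exists. For every $S\in[0,1]$, the function $\mathcal D_2$ is concave on $(0,\lambda_*)$. Indeed, the poles at $\lambda=0$ combine into $-2S/\lambda$, and every other term of the series (15) is concave there.

Put $T_n=B_n+n$, so that $T_n=2n-X/T_{n+1}$ and

$$D_2(\lambda)=T_3(X)+T_1(2j^2-X)-2,\qquad X=j^2(1+\lambda).$$

For $0\le X\le26$ we have $10<T_{10}\le20$. Applying the recurrence to this enclosure gives the following values, each to within $0.001$.

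| $X$ | 24 | 24.25 | 24.5 | 26 |
|---|---|---|---|---|
| $D_2(\lambda)$ | −0.748 | −0.733 | −0.725 | −0.807 |
| $D_2(-\lambda)$ | 6.550 | 6.442 | 6.336 | 5.749 |

A concave function lies below the extensions of its chords. The last three entries of the row for $D_2(\lambda)$ therefore show that $D_2<0$ throughout $(0,\lambda_*)$. It follows that

$$S_c=\sup\Big\{\frac{D_2(-\lambda)+D_2(\lambda)}{D_2(-\lambda)-D_2(\lambda)}:\ 0<\lambda<\lambda_*,\ D_2(-\lambda)>0\Big\}. \tag{18}$$

For every $S<S_c$ the function $\mathcal D_2$ is positive somewhere in $(0,\lambda_*)$. For every $S>S_c$ it is negative throughout.

At $S=0.79$ the second column gives $\mathcal D_2>0.019$. At $S=0.80$ the first three columns give $-0.0182$, $-0.0155$ and $-0.0189$, each to within $0.001$, and concavity yields $\sup\mathcal D_2<-0.009$. Hence $0.79<S_c<0.80$, and part 1 of the Theorem is proved.

### 4.4 Instability above the critical spin

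Let $S>S_c$. We first determine the sign of $\mathcal D_2'$ outside $(0,\lambda_*)$. By (15),

$$\beta_n(\mu):=-\frac d{d\mu}B_n(j^2\mu)=\sum_i\frac{2\mu_{n,i}}{(\mu_{n,i}-\mu)^2}=\frac{j^2\mu+B_n^2-n^2}{2\mu}.$$

For $\lambda\ge1$ we have

$$-\mathcal D_2'(\lambda)=p\,[\beta_3(1+\lambda)-\beta_1(1-\lambda)]+q\,[\beta_1(1+\lambda)-\beta_3(1-\lambda)]>0 .$$

This is because $\beta_n(1+\lambda)>5$ and $\beta_n(1-\lambda)\le\beta_n(0)=j^2/(2n+2)<4$ for $n=1,3$.

For $\lambda=-t<0$ we have

$$\mathcal D_2'(-t)=q\sum_{n=1,3}[\beta_n(1+t)-\beta_n(1-t)]+S\,[\beta_1(1+t)-\beta_3(1-t)]>0 .$$

The sum is non-negative term by term, since all the $\mu_{n,i}$ involved are at least one. In the last bracket, $\beta_1(1+t)\ge(j^2-1)/2>6$ and $\beta_3(1-t)\le\beta_3(1)<4$.

Since $\mathcal D_2=-2S/\lambda+O(1)$ near zero, we can choose a small $\lambda_0<0$ with $\mathcal D_2>0$ on $[\lambda_0,0)$. The form $h_2^0-\lambda_0\sigma$ is then non-degenerate and has exactly one negative square. The operator

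$$R_0=(H_2^0-\lambda_0\sigma)^{-1}\sigma$$

is compact and injective on the form domain, and is self-adjoint with respect to this form.

By the theorem of Pontryagin (1944), a bounded self-adjoint operator in a space with one negative square has a non-positive eigenvector. This gives a solution of $H_2^0\phi=\lambda\sigma\phi$ with $(h_2^0-\lambda_0\sigma)[\phi]\le0$. We show that $\lambda$ is not real, by checking that every real eigenvector has $(\lambda-\lambda_0)\sigma[\phi]>0$.

* Suppose $\alpha\ne0$. Then $\mathcal D_2(\lambda)=0$, so $\lambda\ge\lambda_*$ or $\lambda<\lambda_0$. In both ranges $\sigma[\phi]=-|\alpha|^2\mathcal D_2'(\lambda)$ has the sign of $\lambda-\lambda_0$.
* Suppose $\alpha=0$ and $\lambda\ne0$. Then $\phi$ consists of Dirichlet modes. These involve only $u_\pm$ if $\lambda>0$. If $\lambda<0$, they involve only $v_\pm$ and have $\lambda\le-\lambda_*$.
* Suppose $\alpha=0$ and $\lambda=0$. The natural boundary condition $\mathbf e\cdot\phi'(j)=0$ leaves only (17) with $f=J_1$, for which $\sigma[\phi]>0$.

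When $q=0$, the second component decouples and only adds Dirichlet modes of the kinds already listed.

Thus the limit problem has a non-real eigenvalue, and by complex conjugation it has one, $\lambda_S$, in the upper half-plane. It is unique by Lemma 3. The non-real eigenvalues of the limit problem are exactly the non-real zeros of $\mathcal D_2$.

By Lemma 2, $(H_2-\lambda_0\sigma)^{-1}\sigma\to R_0$ in norm. The isolated eigenvalue $(\lambda_S-\lambda_0)^{-1}$ therefore persists, and (4) has an eigenvalue tending to $\lambda_S$. It is the only growing mode, since $\nu(\lambda_0)=1$. This proves part 2.

## 5. Nonlinear stability of the zero-spin soliton

For $S=0$ the same count provides a Lyapunov functional. Since $F$ and $IF'$ are bounded, Eq. (1) is globally well posed in $H^1$, and the action

$$\mathcal S=\int\big(|\nabla E|^2+k|E|^2-G(I)\big)\,d\mathbf r,$$

written in the original units, is of class $C^2$. The flow preserves oddness, $\mathcal S$, and the matrix $\mathcal G_{nl}=\int E_nE_l^*\,d\mathbf r$. At the soliton this matrix is a multiple $\mathcal G_0$ of the identity.

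Odd perturbations contain only even indices $s$, and the second variation of $\mathcal S$ is a positive combination of the forms $h_s$. We already know that $h_s\ge h_3>0$ for $s\ge4$.

For $s=0,2$, let $\mathcal Z_s$ be the span of the modes (16) or (17), respectively. These modes generate the unitary mixing, and $\sigma$ vanishes on $\mathcal Z_s$. The linearized constraint $\delta\mathcal G=0$ says exactly that the perturbation is $\sigma$-orthogonal to $\mathcal Z_0$ and $\mathcal Z_2$.

For $S=0$ we have $\mathcal D_0(0)=4$ and $\mathcal D_2(0)=j^2/4>0$. Hence $\nu(\pm\lambda_0)=\dim\mathcal Z_s$ for small $\lambda_0>0$ and small $\varepsilon$.

Let $\phi\notin\mathcal Z_s$ be $\sigma$-orthogonal to $\mathcal Z_s$. Then $(h_s\mp\lambda_0\sigma)[\phi]>0$ for both signs, since otherwise $\phi$ would enlarge a maximal non-positive subspace. Adding the two inequalities gives $h_s[\phi]>0$.

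The essential spectrum is positive, so the second variation is coercive on $\{\delta\mathcal G=0\}$ in the directions transverse to the $U(2)$ orbit. For large $K$, the conserved and $U(2)$-invariant functional

$$\mathcal S+K\operatorname{tr}(\mathcal G-\mathcal G_0)^2$$

therefore has a non-degenerate local minimum on that orbit among odd fields. Near the orbit, its excess over the minimum bounds a multiple of the squared $H^1$ distance to the orbit. Conservation then gives orbital stability, as in Grillakis, Shatah and Strauss (1990). This proves part 3.

## 6. Concluding remarks

We have shown that a uniform, local, purely self-focusing medium supports linearly stable vortex rings with nonzero angular momentum, without a guiding fundamental beam. At strong saturation only the quadrupole mode can grow. The fraction of counter-rotating power that removes it, $(1-S_c)/2$, lies between 10% and 10.5% for every saturation law satisfying (2). For $S=1$, the Theorem also proves at high power the $s=2$ instability of the scalar vortex seen numerically by Firth and Skryabin (1997) and Campbell et al. (2026).

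The proof gives no explicit value of $k_*$, and it does not treat higher charges. Nonlinear stability is established only for zero spin and odd perturbations.
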